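\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Null}{Null}

\title{Bounds on the Number of Copies for Reliable Local Classification of Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several separated parties share copies of one of $L$ known orthogonal pure states and must identify it by local operations and classical communication (LOCC). Walgate, Short, Hardy and Vedral showed in 2000 that $L-1$ copies always suffice. Whether any set needs more than two copies has, to our knowledge, remained open. We show that no fixed number of copies is enough and that the linear bound has the correct order. There are two regimes: i) for zero error, some sets of $L$ orthogonal multi-qubit states require $\lfloor L/2\rfloor$ copies, so the worst-case number of copies is $\Theta(L)$; ii) for any fixed positive success probability, some sets require $\Omega(\log L/\log\log L)$ copies. Both bounds hold for all separable measurements, and hence for LOCC with any number of rounds and with joint processing of the copies. The proofs combine a Bhattacharyya-type bound with a null-space design of the states. The number of parties in our examples grows with $L$.
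\end{abstract}

\section{Introduction}

Quantum information is often held by separated parties who can operate on their own systems and exchange classical messages, but cannot bring the systems together. This restriction, known as LOCC~\cite{Chitambar14}, can prevent them from reading information that is present in the joint state. Orthogonal states can always be told apart by a global measurement, yet LOCC may fail to do so, even for product states~\cite{Bennett99}.

This paper is about the most direct remedy, which is to give the parties several copies of the state. Walgate, Short, Hardy and Vedral~\cite{Walgate00} proved that any two orthogonal pure states can be distinguished perfectly by LOCC from one copy, whatever the number of parties. Each copy can therefore eliminate one candidate, and $L-1$ copies identify one state out of $L$. The same work raised the question of how many copies are really needed, and in particular whether two always suffice.

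The literature on local discrimination contains many obstructions for a single copy. Three Bell states cannot be distinguished perfectly~\cite{Ghosh01}, and entanglement limits the size of locally distinguishable sets in general~\cite{Hayashi06}. For several copies, the lower bounds known to us change the problem in some way. Orthogonal \emph{mixed} states can remain indistinguishable for every finite number of copies~\cite{Bandyopadhyay11,Yu14}, and multipartite data hiding also relies on mixed states~\cite{Eggeling02}. Certain two-qubit bases need three copies when the copies must be measured \emph{one at a time}~\cite{Banik21}. For pure states and unrestricted LOCC, the best bounds that we know of are two and $L-1$.

A bound of $L-1$ also arises in compressive classification. Reboredo, Renna, Calderbank and Rodrigues~\cite{Reboredo16} separate $L$ low-rank Gaussian classes at low noise with a one-vs-all design of $L-1$ linear measurements. Their method has three steps. The error probability is controlled by Bhattacharyya coefficients; whether those coefficients can be driven to zero is decided by a rank condition; and a design meeting the condition is read off from null spaces. Our argument has a similar outline and addresses the following question:

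\vspace{0.2cm}
\emph{How many copies guarantee that any $L$ orthogonal pure states can be classified by LOCC?}
\vspace{0.2cm}

We show that the answer lies between $\lfloor L/2\rfloor$ and $L-1$. In particular, there are six orthogonal pure states that cannot be classified perfectly from two copies. We also show that a constant number of copies does not even guarantee a constant probability of success.

Compared with~\cite{Reboredo16}, the roles here are exchanged: the null space supplies the states instead of the measurements. We build classes that all have a small component along one reference state. An outcome can rule out a class only by cancelling this component, and cancellation requires almost every party to stay nearly blind to the difference between that class and the reference. A rank condition shows that a party holding $M$ suitably designed qubits can be blind to at most $2M$ classes. A Bhattacharyya-type bound then carries this limit from one party to the whole measurement.

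The paper proceeds as follows. Section~\ref{sec:ps} sets up the problem. Section~\ref{sec:blind} gives the rank condition and the affinity bound. Sections~\ref{sec:zero} and~\ref{sec:bounded} treat zero and bounded error probability. Section~\ref{sec:ex} works through small cases, Section~\ref{sec:disc} discusses what the results leave open, and Section~\ref{sec:conc} concludes. The longer proofs are in the Appendices.

We write $[M]=\{1,\ldots,M\}$. The inner product $\ip{a}{u}=a^\dagger u$ is linear in its second argument. The symbols $\tr(\cdot)$ and $\Null(\cdot)$ denote the trace and the complex null space, and $\Re$ and $\Im$ denote real and imaginary parts. The standard basis of $\C^2$ is $\ket0,\ket1$, and $\omega=e^{2\pi i/3}$.

\section{Problem Statement}
\label{sec:ps}

There are $n$ parties with finite-dimensional state spaces $\mathcal H_1,\ldots,\mathcal H_n$. We make the following assumptions.
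\renewcommand{\labelenumi}{A.\arabic{enumi}}
\begin{enumerate}
\item The class $C$ is uniformly distributed on $[L]$.
\item Class $j$ is represented by a known unit vector $\psi_j\in\bigotimes_k\mathcal H_k$, and $\psi_1,\ldots,\psi_L$ are orthogonal.
\item The parties receive $\psi_C^{\otimes M}$. Party $k$ holds $\mathcal H_k^{\otimes M}$ and may act on it jointly. The parties share no other entanglement.
\end{enumerate}

A \emph{rank-one measurement} is a finite family of vectors $(a_y)$ with
\begin{equation}
\sum_y a_ya_y^\dagger=I.
\label{eq:complete}
\end{equation}
On the state $u$ it returns $y$ with probability $|\ip{a_y}{u}|^2$.

A measurement is \emph{separable} if each of its elements is a sum of tensor products of positive semidefinite operators, one factor per party. Every LOCC measurement is separable, and so is every limit of LOCC measurements~\cite{Chitambar14}. By diagonalizing the factors, any separable classifier can be refined to a rank-one measurement with
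\begin{equation}
a_y=a_{y,1}\otimes\cdots\otimes a_{y,n},\qquad a_{y,k}\in\mathcal H_k^{\otimes M},
\label{eq:product}
\end{equation}
followed by a decision $\hat C(y)$. We always assume this form. The error probability is then
\begin{equation}
P_e=\frac1L\sum_y\ \sum_{j\ne\hat C(y)}|\ip{a_y}{\psi_j^{\otimes M}}|^2 .
\label{eq:Pe}
\end{equation}

Our goal is to estimate $M^\star(L)$, the least $M$ such that every set of $L$ orthogonal pure states, on any number of parties, can be classified by LOCC with $P_e=0$.

In all our constructions each party holds one qubit per copy. The constructions use the set of \emph{words}
\begin{equation}
\cW=\{0,1,\ldots,L\}^M,
\end{equation}
which contain one symbol for each copy. The all-zero word is $\mathbf 0$. For $j\in[L]$ and nonempty $S\subseteq[M]$, the word $F(j,S)$ has $j$ in the positions of $S$ and $0$ elsewhere. A \emph{qubit assignment} is a choice of unit vectors $\phi_0,\ldots,\phi_L\in\C^2$. It associates with each word $F$ the vector
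\begin{equation}
u_F=\phi_{F_1}\otimes\cdots\otimes\phi_{F_M}\in(\C^2)^{\otimes M}.
\end{equation}

\section{Blind Measurements, Rank Conditions and Affinity Bounds}
\label{sec:blind}

A rank-one measurement is \emph{blind} to a family of unit vectors if it has the same outcome distribution on all of them. A nonempty set $\cF\subseteq\cW$ is \emph{resolvable} if, for some qubit assignment, no rank-one measurement on $(\C^2)^{\otimes M}$ is blind to $\{u_F:F\in\cF\}$. A party with that assignment cannot finish measuring its qubits without learning something about which word in $\cF$ it holds.

The first lemma obtains such assignments from a null space. Let $S_1,\ldots,S_m$ be nonempty subsets of $[M]$, not necessarily distinct. Let $\mathbf B$ be the $M\times m$ matrix whose $j$th column is the indicator vector of $S_j$. Call $c\in\Null(\mathbf B)$ \emph{admissible} if
\begin{equation}
\Im(\bar c_jc_l)\ne0\ \text{ for some $j,l$ with }S_j\cap S_l\ne\emptyset .
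\label{eq:adm}
\end{equation}

\vspace{0.2cm}
\begin{lemma}
\label{lem:design}
Let $c$ be admissible, and define
\begin{equation}
\phi_0=\ket0,\qquad
\phi_j=\frac{\ket0+\epsilon c_j\ket1}{\sqrt{1+\epsilon^2|c_j|^2}},\quad j\in[m].
\label{eq:phi}
\end{equation}
Let $u_0=\phi_0^{\otimes M}$, and let $u_j$ have $\phi_j$ in the positions of $S_j$ and $\phi_0$ elsewhere. For all sufficiently small $\epsilon>0$, no rank-one measurement is blind to $u_0,\ldots,u_m$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:design}.
\end{IEEEproof}
\vspace{0.2cm}

The existence of an admissible vector follows from a rank count.

\vspace{0.2cm}
\begin{lemma}
\label{lem:rank}
If $m\ge2M+1$, an admissible vector exists.
\end{lemma}
\begin{IEEEproof}
The space $\mathcal K=\Null(\mathbf B)$ has dimension at least $m-M\ge M+1$. Let $\ell_j(c)=c_j$ be the coordinate functionals on $\mathcal K$; they span its dual space.

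Suppose that no vector is admissible. If $S_j\cap S_l\ne\emptyset$, then $\ell_j$ and $\ell_l$ are linearly dependent, since otherwise some $c\in\mathcal K$ would have $(c_j,c_l)=(1,i)$. Thus, for each $s\in[M]$, the functionals $\{\ell_j:s\in S_j\}$ span a space of dimension at most one. Every $S_j$ is nonempty, so these $M$ families contain all the $\ell_j$. Hence $\dim\mathcal K\le M$, a contradiction.
\end{IEEEproof}
\vspace{0.2cm}

The two lemmas give the two kinds of resolvable sets that we need.

\vspace{0.2cm}
\begin{corollary}
\label{cor:ova}
Let $J\subseteq[L]$ have $2M+1$ elements, and let $S_j\subseteq[M]$ be nonempty for each $j\in J$. Then the one-vs-all set
\begin{equation}
\{\mathbf 0\}\cup\{F(j,S_j):j\in J\}
\label{eq:ova}
\end{equation}
is resolvable.
\end{corollary}
\begin{IEEEproof}
Take an admissible vector, indexed by $J$, from Lemma~\ref{lem:rank}. Give the symbols in $\{0\}\cup J$ the states~\eqref{eq:phi}, give all other symbols $\ket0$, and apply Lemma~\ref{lem:design}.
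\end{IEEEproof}

\vspace{0.2cm}
\begin{corollary}
\label{cor:sun}
Every set of more than $(3M^3)^M$ words contains a resolvable set of four words.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:sun}.
\end{IEEEproof}
\vspace{0.2cm}

We next pass from one party to many. Given product states $\Phi_0,\ldots,\Phi_L$ of $n$ qubits, write $\Phi_F=\Phi_{F_1}\otimes\cdots\otimes\Phi_{F_M}$ for the corresponding state of $M$ copies.

\vspace{0.2cm}
\begin{lemma}
\label{lem:aff}
For every $L$, $M$ and $\eta>0$ there are $n$ and orthonormal $n$-qubit product states $\Phi_0,\ldots,\Phi_L$ such that
\begin{equation}
\sum_y\min_{F\in\cF}|\ip{a_y}{\Phi_F}|^2\le\eta
\label{eq:aff}
\end{equation}
for every separable measurement~\eqref{eq:product} and every resolvable set $\cF\subseteq\cW$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:aff}.
\end{IEEEproof}
\vspace{0.2cm}

The proof bounds the minimum by a geometric mean. The resulting sum is the Bhattacharyya coefficient of several distributions, also known as their affinity~\cite{Matusita67}. It decays exponentially with the number of parties that carry a resolving assignment.

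For $M=1$, Lemma~\ref{lem:design} is a known phenomenon. Blind measurements are the quantum erasers used in environment-assisted error correction~\cite{Gregoratti03}. They exist for any three pure states and can fail to exist for four~\cite{Landau93,Buscemi05}. What we add is a limit, linear in $M$, on erasure by joint measurements of $M$ copies. The use of many redundant records to suppress interference is familiar from decoherence theory~\cite{Zurek09}. Lemma~\ref{lem:aff} makes the suppression uniform over all separable measurements.

\section{Zero Error Probability}
\label{sec:zero}

We first take up the question of~\cite{Walgate00}:

\vspace{0.2cm}
\textit{Find the number of copies needed to guarantee $P_e=0$.}
\vspace{0.2cm}

The upper bound is due to that paper.

\vspace{0.2cm}
\begin{proposition}[\cite{Walgate00}]
\label{prop:upper}
Any two orthogonal pure states of any number of parties can be distinguished perfectly by LOCC from one copy. Consequently, $M^\star(L)\le L-1$.
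\end{proposition}
\vspace{0.2cm}

Our main result shows that, in the worst case, a copy can eliminate at most two candidates.

\vspace{0.2cm}
\begin{proposition}
\label{prop:main}
Let $M\ge1$ and $L\ge2M+2$. There are $n$, orthonormal $n$-qubit states $\psi_1,\ldots,\psi_L$ and a constant $\gamma>0$ such that every separable classifier on $M$ copies has
\begin{equation}
P_e\ge\gamma .
\end{equation}
Moreover, every separable measurement on $M$ copies has an outcome of positive probability under at least $L-2M$ of the classes.

The states can be taken proportional to
\begin{equation}
\tilde\psi_j=\Phi_0+\sum_{f=1}^{j-1}\delta_f\Phi_f-\beta_j\Phi_j,
\label{eq:states}
\end{equation}
where the $\Phi_f$ are given by Lemma~\ref{lem:aff}, the numbers $0<\delta_1<\cdots<\delta_L$ increase rapidly, and
\begin{equation}
\beta_j=\frac1{\delta_j}\Big(1+\sum_{f=1}^{j-1}\delta_f^2\Big).
\label{eq:beta}
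\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\vspace{0.2cm}
\begin{corollary}
\label{cor:main}
For every $L\ge2$,
\begin{equation}
\lfloor L/2\rfloor\le M^\star(L)\le L-1 .
\end{equation}
\end{corollary}
\begin{IEEEproof}
The lower bound is trivial for $L\le3$. For $L\ge4$, apply Proposition~\ref{prop:main} with $M=\lfloor L/2\rfloor-1$. Fewer copies cannot do better, because extra copies may be discarded. The upper bound is Proposition~\ref{prop:upper}.
\end{IEEEproof}
\vspace{0.2cm}

The coefficients in~\eqref{eq:states} form a weighted Helmert matrix. Each class contains the reference state $\Phi_0$ and one dominant state $\Phi_j$ of its own. The remaining terms restore orthogonality, and they are too small to cancel the reference term on an outcome that is typical for $\Phi_0^{\otimes M}$. To exclude class $j$, such an outcome must therefore keep a non-negligible amplitude on some word $F(j,S)$. By Corollary~\ref{cor:ova} and Lemma~\ref{lem:aff}, it can do so for at most $2M$ classes.

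Proposition~\ref{prop:main} differs from the earlier multi-copy bounds in its hypotheses. The states are pure, unlike those of~\cite{Bandyopadhyay11,Yu14}, and the copies may be processed jointly, unlike in~\cite{Banik21}. The constant $\gamma$ does not depend on the protocol, so the error cannot be made to vanish by using more rounds of communication.

\section{Bounded Error Probability}
\label{sec:bounded}

The constant $\gamma$ in Proposition~\ref{prop:main} is very small, and the states~\eqref{eq:states} are close to orthogonal product states. This suggests a second problem:

\vspace{0.2cm}
\textit{Decide whether some fixed number of copies guarantees a fixed positive probability of success.}
\vspace{0.2cm}

The answer is again negative. It follows by taking a different basis in the span of the states $\Phi_f$.

\vspace{0.2cm}
\begin{proposition}
\label{prop:bounded}
Let $M\ge1$ and $L\ge2$. Take the states of Lemma~\ref{lem:aff} with $\eta=L^{-5M}/2$, and define the orthonormal states
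\begin{equation}
\psi_j=\frac1{\sqrt L}\sum_{f=1}^Le^{2\pi i jf/L}\,\Phi_f,\qquad j\in[L].
\end{equation}
Every separable classifier on $M$ copies satisfies
\begin{equation}
1-P_e\le\frac{3\,(3M^3)^M}{L}.
\label{eq:bounded}
\end{equation}
\end{proposition}
\begin{IEEEproof}
Put $B=(3M^3)^M$ and $z_F(y)=\ip{a_y}{\Phi_F}$, where $F$ ranges over $[L]^M$. Let $r_y$ be the $(B+1)$th largest of the numbers $|z_F(y)|$, with $r_y=0$ if $L^M\le B$.

When $L^M>B$, Corollary~\ref{cor:sun} shows that the $B+1$ words with the largest values contain a resolvable set $\cF$ of four words. This set has $\min_{F\in\cF}|z_F(y)|\ge r_y$. There are at most $L^{4M}$ sets of four words, so Lemma~\ref{lem:aff} gives
\begin{equation}
\sum_y r_y^2\le L^{4M}\eta .
\end{equation}
Apply the Cauchy--Schwarz inequality to the $B$ largest terms, and bound each remaining term by $r_y$. For every $j$,
\begin{align}
|\ip{a_y}{\psi_j^{\otimes M}}|^2
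&\le L^{-M}\Big(\sum_F|z_F(y)|\Big)^2\nonumber\\
&\le2BL^{-M}\sum_F|z_F(y)|^2+2L^Mr_y^2 .
\end{align}
By~\eqref{eq:complete}, $\sum_y|z_F(y)|^2=1$ for each $F$. Taking $j=\hat C(y)$ and summing over $y$ yields
\[
L(1-P_e)\le2B+2L^{5M}\eta=2B+1\le3B .
\]
\end{IEEEproof}
\vspace{0.2cm}

Fix any success probability $p>0$. By~\eqref{eq:bounded}, guaranteeing it for all sets of $L$ orthogonal pure states requires
\begin{equation}
M\ge\Big(\frac13-o(1)\Big)\frac{\log L}{\log\log L}
\end{equation}
copies as $L\to\infty$. For every fixed $M$, there are thus sets on which the success probability is within a constant factor of the value $1/L$ obtained by guessing.

\section{Examples}
\label{sec:ex}

\subsection{One copy}

For $M=1$ the matrix $\mathbf B$ is a row of ones, and $c=(1,\omega,\omega^2)$ is admissible. On the Bloch sphere, $\phi_0$ is the north pole and $\phi_1,\phi_2,\phi_3$ are equally spaced on a small circle around it. A nonzero vector $a_y$ has equal overlaps with these states only if their Bloch vectors lie in a plane normal to its own. The four points are not coplanar, so no blind measurement exists.

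\subsection{Two copies}

For $M=2$, consider the five sets $\{1\},\{1\},\{2\},\{2\},\{1,2\}$. Then
\begin{equation}
\mathbf B=\begin{pmatrix}1&1&0&0&1\\0&0&1&1&1\end{pmatrix},
\end{equation}
and $c=(1,\omega,1,\omega,\omega^2)$ is admissible. Lemma~\ref{lem:rank} supplies such a vector for every choice of five nonempty subsets. With $L=6$, Proposition~\ref{prop:main} gives six orthogonal pure states for which two copies are not enough.

\subsection{Sharpness of the rank condition}

The number $2M+1$ in Corollary~\ref{cor:ova} cannot be lowered. Take $2M$ classes, with $S_{2s-1}=S_{2s}=\{s\}$ for $s\in[M]$. For any qubit assignment, the Bloch vectors of $\phi_0$, $\phi_{2s-1}$ and $\phi_{2s}$ lie in a plane. Measuring copy $s$ along the normal to this plane, for each $s$, is blind to all the words in~\eqref{eq:ova}. The factor of two in Corollary~\ref{cor:main} therefore cannot be removed by improving the rank condition alone.

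\section{Discussion: Impact of the Number of Parties}
\label{sec:disc}

Like Proposition~\ref{prop:upper}, the definition of $M^\star(L)$ places no limit on the number of parties, and our lower bounds use this freedom. Lemma~\ref{lem:aff} devotes a separate group of parties to each resolvable set, and each group is large enough to make its affinity tiny. The resulting number of qubits is finite but very large, and we have not tried to reduce it.

The argument does not survive merging the qubits into a fixed number of laboratories, because the affinity bound multiplies only across different parties. In particular, we do not determine the number of copies needed for bipartite states, nor whether two copies always suffice in that case.

Two quantitative gaps also remain. For zero error, the leading constant in $M^\star(L)$ is only known to lie between $1/2$ and $1$. For bounded error, Proposition~\ref{prop:bounded} shows that the number of copies is unbounded, but we have no matching upper bound.

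\section{Conclusions}
\label{sec:conc}

The worst-case number of copies needed to identify one of $L$ orthogonal multipartite pure states by LOCC without error is $\Theta(L)$. Eliminating one candidate per copy is optimal to within a factor of two, even when compared with arbitrary separable measurements on all the copies together. No fixed number of copies guarantees even a constant probability of success.

Both conclusions rest on a limit to what one party can erase. A null-space design makes complete erasure impossible, and an affinity bound turns this local obstruction into a bound on every separable classifier.

\appendices

\section{Proof of Lemma~\ref{lem:design}}
\label{app:design}

Let $e_s\in(\C^2)^{\otimes M}$ have $\ket1$ in position $s$ and $\ket0$ elsewhere. Expanding~\eqref{eq:phi} gives
\begin{equation}
u_j-u_0=\epsilon v_j+O(\epsilon^2),\qquad v_j=c_j\sum_{s\in S_j}e_s .
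\label{eq:expand}
\end{equation}
The constants implied by $O(\cdot)$ in this proof depend only on $M$, $m$ and $c$. Since $\mathbf Bc=0$, we have $\sum_jv_j=0$.

Suppose that $(a_y)$ is blind to $u_0,\ldots,u_m$. Give the outcomes the probabilities $p_y=|\ip{a_y}{u_0}|^2$. When $p_y>0$, define
\begin{equation}
\xi_j(y)=\frac{\ip{a_y}{u_j}}{\ip{a_y}{u_0}}-1 .
\end{equation}
When $p_y=0$, blindness gives $\ip{a_y}{u_j}=0$ for all $j$. It then follows from~\eqref{eq:complete} that
\begin{equation}
\mathbb E[\bar\xi_j\xi_l]=\ip{u_j-u_0}{u_l-u_0}.
\label{eq:gram}
\end{equation}
Write $\|\cdot\|_2$ for the norm of $L^2(p)$. By~\eqref{eq:expand} and~\eqref{eq:gram},
\begin{equation}
\|\xi_j\|_2=O(\epsilon),\qquad\Big\|\sum_{j=1}^m\xi_j\Big\|_2=O(\epsilon^2).
\label{eq:norms}
\end{equation}

Blindness also means that $|1+\xi_j|=1$, and hence
\begin{equation}
\Re\xi_j=-|\xi_j|^2/2\le0 .
\end{equation}
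All the real parts have the same sign, so $|\Re\xi_j|\le|\sum_l\xi_l|$ at every outcome. By~\eqref{eq:norms}, $\|\Re\xi_j\|_2=O(\epsilon^2)$. The Cauchy--Schwarz inequality now gives, for all $j$ and $l$,
\begin{equation}
\Im\,\mathbb E[\bar\xi_j\xi_l]
=\mathbb E[\Re\xi_j\,\Im\xi_l-\Im\xi_j\,\Re\xi_l]=O(\epsilon^3).
\end{equation}
On the other hand,~\eqref{eq:expand} and~\eqref{eq:gram} give
\begin{equation}
\Im\,\mathbb E[\bar\xi_j\xi_l]=\epsilon^2\,|S_j\cap S_l|\,\Im(\bar c_jc_l)+O(\epsilon^3).
\end{equation}
For the pair in~\eqref{eq:adm}, the coefficient of $\epsilon^2$ is nonzero. The last two estimates are therefore incompatible for all sufficiently small $\epsilon$.

\section{Proof of Corollary~\ref{cor:sun}}
\label{app:sun}

We use the sunflower lemma of Erd\H{o}s and Rado~\cite{Erdos60}: any family of more than $M!\,(r-1)^M$ distinct sets of size $M$ contains $r$ sets whose pairwise intersections are all equal.

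Identify a word $F$ with the set $\{(s,F_s):s\in[M]\}$, and take $r=3M^2+1$. Since $M!\,(3M^2)^M\le(3M^3)^M$, we obtain $r$ words and a nonempty set $S\subseteq[M]$ with the following properties. All $r$ words agree outside $S$, and any two of them differ at every position of $S$.

Say that two of these words \emph{conflict} if some symbol occurs in both within $S$, possibly at different positions. Each word uses at most $M$ symbols within $S$. Each symbol occurs within $S$ in at most $M$ of the words, one for each position. A word thus conflicts with at most $M^2$ words, including itself. Since $r>3M^2$, greedy selection gives four words $F^{(0)},\ldots,F^{(3)}$ no two of which conflict.

Take $\phi_0,\ldots,\phi_3$ and $u_0,\ldots,u_3$ from Lemma~\ref{lem:design}, with $S_1=S_2=S_3=S$, $c=(1,\omega,\omega^2)$ and $\epsilon$ sufficiently small. Assign $\phi_j$ to every symbol that occurs in $F^{(j)}$ within $S$, and assign $\ket0$ to all remaining symbols. This is consistent because there are no conflicts.

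The vector $u_{F^{(j)}}$ then has $\phi_j$ in all positions of $S$, and its factor outside $S$ does not depend on $j$. Hence $u_{F^{(j)}}=Vu_j$ for a single unitary $V$ acting outside $S$. If $(a_y)$ were blind to these four vectors, $(V^\dagger a_y)$ would be blind to $u_0,\ldots,u_3$, contrary to Lemma~\ref{lem:design}.

\section{Proof of Lemma~\ref{lem:aff}}
\label{app:aff}

We first bound the affinity at one party by a dominating operator, in the manner of the dual certificates of quantum detection theory~\cite{Yuen75}. We then take tensor products of these operators.

\subsection{One party}

Fix a nonempty set $\cF\subseteq\cW$ and a qubit assignment. Put $d=2^M$ and
\begin{equation}
g(a)=\prod_{F\in\cF}|\ip{a}{u_F}|^{2/|\cF|},\qquad a\in\C^d .
\label{eq:g}
\end{equation}
The inequality of arithmetic and geometric means gives
\begin{equation}
g(a)\le\ip{a}{\bar\sigma a},\qquad
\bar\sigma=\frac1{|\cF|}\sum_{F\in\cF}u_Fu_F^\dagger,
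\label{eq:amgm}
\end{equation}
with equality only if $|\ip{a}{u_F}|$ is the same for all $F\in\cF$. Note that $\tr\bar\sigma=1$.

Suppose now that no rank-one measurement is blind to $\{u_F:F\in\cF\}$. We claim that some positive semidefinite $\sigma$ satisfies
\begin{equation}
\tr\sigma<1,\qquad g(a)\le\ip{a}{\sigma a}\ \text{ for all }a\in\C^d .
\label{eq:cert}
\end{equation}

Let $\mathcal C$ be the convex hull of $\{(bb^\dagger,g(b)):\|b\|=1\}$. As the convex hull of a compact set in a finite-dimensional space, $\mathcal C$ is compact. Hence
\begin{equation}
\Gamma(\rho)=\max\{t:(\rho,t)\in\mathcal C\}
\end{equation}
is a well-defined concave function on the density matrices.

Choose a finite convex combination with $\sum_yq_yb_yb_y^\dagger=I/d$ and $\sum_yq_yg(b_y)=\Gamma(I/d)$. The vectors $a_y=\sqrt{dq_y}\,b_y$ form a rank-one measurement. This measurement is not blind, so~\eqref{eq:amgm} is strict for at least one $a_y$. Since $g(\lambda a)=|\lambda|^2g(a)$,
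\begin{equation}
d\,\Gamma(I/d)=\sum_yg(a_y)<\sum_y\ip{a_y}{\bar\sigma a_y}=1 .
\end{equation}

The point $I/d$ lies in the relative interior of the density matrices. Therefore $\Gamma$ has an affine majorant that agrees with it at $I/d$. On matrices of trace one, this majorant has the form $\rho\mapsto\tr(\sigma\rho)$ with $\sigma$ Hermitian. Thus $\tr\sigma=d\,\Gamma(I/d)<1$, and $g(b)\le\Gamma(bb^\dagger)\le\ip{b}{\sigma b}$ for every unit vector $b$. Homogeneity gives~\eqref{eq:cert}, and $g\ge0$ shows that $\sigma$ is positive semidefinite.

\subsection{Many parties}

There are finitely many resolvable sets. For each such set $\cF$, fix an assignment that resolves it and an operator $\sigma_{\cF}$ satisfying~\eqref{eq:cert}. Choose $\kappa\in(0,1)$ with $\tr\sigma_{\cF}\le\kappa$ for all of them, and choose $T$ with $\kappa^T\le\eta$.

For each resolvable $\cF$, introduce $T$ parties that carry its assignment. Introduce also $L+1$ \emph{flag} parties, labelled $0,\ldots,L$. Flag party $h$ assigns $\ket1$ to the symbol $h$ and $\ket0$ to every other symbol. Let $\phi^{(k)}_f$ be the state that party $k$ assigns to the symbol $f$, and put
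\begin{equation}
\Phi_f=\bigotimes_k\phi^{(k)}_f .
\end{equation}
The flags make these states orthonormal. Grouping the qubits by party gives $\Phi_F=\bigotimes_ku_F^{(k)}$.

Fix a resolvable set $\cF$, and let $g_k$ be the function~\eqref{eq:g} for $\cF$ and the assignment of party $k$. For the $T$ parties introduced for $\cF$, set $\sigma_k=\sigma_{\cF}$. For each other party, let $\sigma_k$ be its operator $\bar\sigma$ from~\eqref{eq:amgm}. For a product vector~\eqref{eq:product},
\begin{align}
\min_{F\in\cF}|\ip{a_y}{\Phi_F}|^2
&\le\prod_{F\in\cF}|\ip{a_y}{\Phi_F}|^{2/|\cF|}\nonumber\\
&=\prod_kg_k(a_{y,k})\nonumber\\
&\le\Big\langle a_y,\Big(\bigotimes_k\sigma_k\Big)a_y\Big\rangle .
\end{align}
By~\eqref{eq:complete}, the right-hand side sums over $y$ to $\prod_k\tr\sigma_k\le\kappa^T\le\eta$.

\section{Proof of Proposition~\ref{prop:main}}
\label{app:main}

\subsection{Choice of the states}

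Put $D=|\cW|=(L+1)^M$ and $\delta_L=1/2$. For $j=L,\ldots,2$, define
\begin{equation}
\delta_{j-1}=\frac1{8D}\Big(\frac{\delta_j}2\Big)^M .
\label{eq:delta}
\end{equation}
Then $\sum_f\delta_f^2\le1$, so~\eqref{eq:beta} gives $1\le\beta_j\le2/\delta_j$. Let $Q$ be the number of one-vs-all sets~\eqref{eq:ova}, and set
\begin{equation}
\tau=\frac14\Big(\frac{\delta_1}4\Big)^M,\qquad\eta=\frac{\tau^2}{4Q}.
\label{eq:tau}
\end{equation}
All these numbers depend only on $L$ and $M$. Take $\Phi_0,\ldots,\Phi_L$ from Lemma~\ref{lem:aff} with this $\eta$, and define $\tilde\psi_j$ by~\eqref{eq:states}. For $j<l$,
\begin{equation}
\ip{\tilde\psi_j}{\tilde\psi_l}=1+\sum_{f<j}\delta_f^2-\beta_j\delta_j=0 .
\end{equation}
The states $\psi_j=\tilde\psi_j/\|\tilde\psi_j\|$ are therefore orthonormal. Moreover,
\begin{equation}
\|\tilde\psi_j\|^2\le2+4/\delta_j^2\le5/\delta_1^2 .
\label{eq:normpsi}
\end{equation}

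\subsection{Typical outcomes for the reference state}

Fix a separable measurement. Let $\mathbb P$ be its outcome distribution on $\Phi_{\mathbf 0}=\Phi_0^{\otimes M}$, so that $p_y=|\ip{a_y}{\Phi_{\mathbf 0}}|^2$. For $p_y>0$, put
\begin{equation}
w_F(y)=\frac{\ip{a_y}{\Phi_F}}{\ip{a_y}{\Phi_{\mathbf 0}}},\qquad F\in\cW .
\end{equation}
Say that class $j$ is \emph{tied} at $y$ if $|w_{F(j,S)}(y)|\ge\tau$ for some nonempty $S\subseteq[M]$.

By~\eqref{eq:complete}, $\mathbb E|w_F|^2\le1$ for every $F$. Markov's inequality gives $\sum_F|w_F|^2\le4D$ with probability at least $3/4$. On that event, the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_{F\in\cW}|w_F(y)|\le2D .
\label{eq:l1}
\end{equation}

Suppose that at least $2M+1$ classes are tied at $y$. Since $\tau\le1$, some one-vs-all set $\cF$ then satisfies
\begin{equation}
\min_{F\in\cF}|\ip{a_y}{\Phi_F}|^2\ge\tau^2p_y .
\label{eq:tied}
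\end{equation}
Each one-vs-all set is resolvable by Corollary~\ref{cor:ova}. For a fixed such set, Lemma~\ref{lem:aff} shows that~\eqref{eq:tied} has probability at most $\eta/\tau^2$. By the union bound and~\eqref{eq:tau}, the probability that at least $2M+1$ classes are tied is at most $1/4$.

Let $\mathcal G$ be the set of outcomes with $p_y>0$ at which~\eqref{eq:l1} holds and at most $2M$ classes are tied. We have shown that $\mathbb P(\mathcal G)\ge1/2$.

\subsection{Classes that are not tied cannot be excluded}

Fix $y\in\mathcal G$ and a class $j$ that is not tied at $y$. Let $h(f)$ be the coefficient of $\Phi_f$ in~\eqref{eq:states}. Then
\begin{equation}
\frac{\ip{a_y}{\tilde\psi_j^{\otimes M}}}{\ip{a_y}{\Phi_{\mathbf 0}}}
=\sum_{F\in\{0,\ldots,j\}^M}w_F(y)\prod_{s=1}^Mh(F_s).
\label{eq:sum}
\end{equation}
The word $\mathbf 0$ contributes exactly $1$. The other words fall into two groups.

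\subsubsection{Words containing a symbol $f$ with $0<f<j$}
This group is empty when $j=1$. Otherwise, by~\eqref{eq:delta}, each of its words has a coefficient of modulus at most
\begin{equation}
\delta_{j-1}\beta_j^{M-1}\le\delta_{j-1}(2/\delta_j)^M=\frac1{8D}.
\end{equation}
By~\eqref{eq:l1}, their total contribution has modulus at most $1/4$.

\subsubsection{Words of the form $F(j,S)$}
There are fewer than $2^M$ of these. Each has a coefficient of modulus at most $(2/\delta_1)^M$, and each has $|w_F(y)|<\tau$ because $j$ is not tied. By~\eqref{eq:tau}, their total contribution also has modulus at most $1/4$.

The sum~\eqref{eq:sum} therefore has modulus at least $1/2$. Together with~\eqref{eq:normpsi}, this gives
\begin{equation}
|\ip{a_y}{\psi_j^{\otimes M}}|^2\ge\frac14\Big(\frac{\delta_1^2}5\Big)^Mp_y .
\label{eq:survive}
\end{equation}

For every $y\in\mathcal G$, inequality~\eqref{eq:survive} holds for at least $L-2M$ classes, which proves the second assertion of the proposition. Since $L-2M\ge2$, at least one of these classes differs from $\hat C(y)$. Substituting in~\eqref{eq:Pe} and summing over $\mathcal G$, we obtain
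\begin{equation}
P_e\ge\gamma=\frac1{8L}\Big(\frac{\delta_1^2}5\Big)^M>0 .
\end{equation}

\end{document}
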